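\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\wt}{\tilde}

\begin{document}
\title{On the TV-JKO scheme with vacuum:\\ convergence and failure of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlier and Poon proved that the JKO scheme for the total variation converges to a solution of the associated fourth-order equation if its iterates stay bounded away from zero. We show that this assumption cannot simply be dropped: in every dimension there is an initial density, taking three values, for which no limit point of the scheme solves the equation, even in a very weak sense. In contrast, for radially symmetric data in dimension at least two, the scheme converges with no restriction on the vacuum. In dimension one it converges to a solution in the sense of Carlier and Poon when $|\log\rho_0|^{1/3}$ is integrable, and the exponent $1/3$ is optimal.
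\end{abstract}

\medskip
\textbf{MS Classification:} 35G31, 35K65, 49Q22.

\section{Introduction}

The total variation $J(\rho)=|D\rho|(\Omega)$ has been a standard regularizer for images since \cite{ROF}. When the image is a probability density on $\Omega\subset\R^d$, Burger, Franek and Sch\"onlieb \cite{BFS} proposed to combine it with the Wasserstein distance $W_2$. The corresponding gradient flow is
\begin{equation}\label{pde}
\partial_t\rho+\dive\Big(\rho\nabla\dive\frac{\nabla\rho}{|\nabla\rho|}\Big)=0,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
with no flux across $\partial\Omega$. Its time discretization in the manner of \cite{JKO} is the TV-JKO scheme
\begin{equation}\label{jko}
\rho^\tau_0=\rho_0,\qquad \rho^\tau_{k+1}=\operatorname*{argmin}_\rho\Big\{\frac1{2\tau}W_2^2(\rho_k^\tau,\rho)+J(\rho)\Big\}.
\end{equation}

Carlier and Poon \cite{CP} proved that, for $\Omega$ convex and $\rho_0\in\BV\cap L^\infty$, the scheme converges along a subsequence to a weak solution of \eqref{pde}, \emph{provided} $\rho_k^\tau\ge\alpha>0$ for all $k$ and $\tau$. They verified this bound when $\rho_0\geq\alpha$ and either $d=1$ or the problem is radially symmetric. Chambolle, Duval and Machado \cite{CDM} refined the optimality conditions for one step. Lin and Santambrogio \cite{LS} constructed solutions on the torus for data bounded from above and away from zero, by adding a barrier term to the scheme. None of these convergence theorems allows $\rho_0$ to vanish. For the related flow of the perimeter \cite{Otto}, Chambolle and Laux \cite{CL} obtained varifold solutions, and solutions in the class of sets of finite perimeter if no energy is lost in the limit. The latter assumption goes back to \cite{LuSt}; see \cite{DL} for a case of mean curvature flow in which it can be verified.

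\smallskip

It is natural to expect that \eqref{jko} converges to a solution for every initial density of finite energy. Our main results are that this is false in general, and true for radial data if $d\ge2$. We use two notions of solution: the \emph{weak solutions} of \cite{CP}, and a larger class of \emph{BV solutions} which is suited to vacuum.

\begin{itemize}
\item For every $d\ge1$ there is a density on a box, taking three values, for which \emph{no} limit point of the scheme is a BV solution (Theorem \ref{thm-fail}). A gap of width of order $\tau^{1/3}$ survives in the iterates, disappears in the limit, and blocks the flow for a positive time.
\item For \emph{every} radial $\rho_0\in\BV\cap L^\infty$ on a ball in dimension $d\ge2$, all limit points are BV solutions. They are weak solutions if $\rho_0$ has full support (Theorem \ref{thm-rad}).
\item In dimension one, all limit points are weak solutions if
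\[\int_0^1|\{\rho_0<s\}|^3\,\frac{ds}s<\infty,\]
in particular if $|\log\rho_0|^{1/3}\in L^1$. For monotone, a.e.\ positive data the condition is also necessary (Theorem \ref{thm-1d}).
\item On any Lipschitz domain and for any $\rho_0\in\BV$, a limit point is a BV solution if no energy is lost in the limit (Theorem \ref{thm-crit}). This hypothesis is implied by the lower bound assumed in \cite{CP}.
\end{itemize}
For data without symmetry in dimension $d\ge2$, the last statement is the only positive result proved here, and it remains conditional.

\smallskip

Section \ref{sec-ex} recalls the optimality conditions and computes an example. Section \ref{sec-str} describes one step of the scheme in the one-dimensional and radial cases. Section \ref{sec-osc} derives lower bounds and oscillation estimates for the iterates. Section \ref{sec-conv} contains the convergence theorems. In Section \ref{sec-fail} we return to the example and prove that convergence fails for it.

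\section{Preliminaries and an example}\label{sec-ex}

\subsection{Optimality conditions and compactness}

The set $\Omega$ is open, bounded, connected and Lipschitz, and $\rho_0\in\BV(\Omega)$ is a probability density. Both terms in \eqref{jko} are one-homogeneous, so in examples we do not normalize the mass. We write $\dive z\in\partial J(\rho)$ when $|z|\le1$, $z\cdot\nu=0$ on $\partial\Omega$ and $J(\rho)=\int\rho\dive z$. When we discuss a single step, $\sigma=\rho^\tau_k$ is the old density and $\rho=\rho^\tau_{k+1}$ the new one.

\begin{thm}[{\cite[Sections 3 and 4]{CP}}]\label{thm-EL}
The minimizer $\rho$ is unique. It is characterized by the existence of a Lipschitz function $q$, such that $-\tau q$ is a Kantorovich potential from $\rho$ to $\sigma$, and of a field $z$ with $p:=\dive z\in L^\infty$, such that
\begin{equation}\label{EL}
p\in\partial J(\rho),\qquad p\ge q\ \text{ a.e.},\qquad p=q\ \text{ a.e.\ on }\{\rho>0\}.
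\end{equation}
The optimal map from $\rho$ to $\sigma$ is $T=\id+\tau\nabla q$. If $\Omega$ is convex, one can take $\frac12|x|^2+\tau q$ convex with $T$ valued in $\overline\Omega$, and $\|\rho\|_\infty\le\|\sigma\|_\infty$.
\end{thm}

We often write $\rho_k$ for $\rho_k^\tau$. We fix a horizon $\tf$ and set $\rho^\tau(t)=\rho_k$ for $t\in((k-1)\tau,k\tau]$, and similarly for $z^\tau,p^\tau,q^\tau$. Comparing $\rho_{k+1}$ with $\rho_k$ gives
\begin{equation}\label{energy}
J(\rho_k)\le J(\rho_0),\qquad\int_0^\infty\!\!\int_\Omega\rho^\tau|\nabla q^\tau|^2\le2J(\rho_0).
\end{equation}
Mollifying the sign of $\rho-\sigma$ gives $\|\rho-\sigma\|_{L^1}^2\le C\|\rho-\sigma\|_{\BV}W_2(\rho,\sigma)$ for any two densities (compare \cite{CL}). Hence
\begin{equation}\label{holder}
\|\rho_k-\rho_j\|_{L^1}\le C(|k-j|\tau)^{1/4}.
\end{equation}
So every sequence $\tau_n\to0$ has a subsequence along which $\rho^{\tau_n}(t)\to\rho(t)$ in $L^1(\Omega)$, uniformly on $[0,\tf]$. We call such a $\rho$ a \emph{limit point} of the scheme.

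\subsection{Two colliding blocks}\label{sec-blocks}

Let $\alpha_0=(1/2)^{1/3}$ and $\gamma_0=(15/2)^{1/3}$, and define increasing sequences by
\[\alpha_{k+1}^2(\alpha_{k+1}-\alpha_k)=\gamma_{k+1}^2(\gamma_{k+1}-\gamma_k)=3\tau .\]
Consider the densities, of mass $6$,
\begin{equation}\label{blocks}
\rho_k=\frac1{\alpha_k}\chi_{(1-\alpha_k,\,1+\alpha_k)}+\frac4{\gamma_k}\chi_{(4-\gamma_k,\,4)} .
\end{equation}
In $(0,4)$ there are two gaps, of lengths $g_k=1-\alpha_k$ and $e_k=3-\alpha_k-\gamma_k$. Up to errors $O(\tau)$, we have $\alpha_k=(\frac12+9k\tau)^{1/3}$ and $\gamma_k=(\frac{15}2+9k\tau)^{1/3}$. Thus both gaps close at time $t_*=1/18$, with speeds $3$ and $15/4$, and the profile at that time is
\[\rho_*=\chi_{(0,2)}+2\chi_{(2,4)}.\]
Set $\lambda=(48\tau)^{1/3}$ and let $k_0$ be the last index with $e_k\ge\lambda$. As $\tau\to0$,
\begin{equation}\label{k0}
k_0\tau\to t_*,\qquad e_{k_0}=\lambda+O(\tau),\qquad g_{k_0}=\tfrac45\lambda+o(\lambda).
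\end{equation}

\begin{lem}\label{lem-blocks}
For small $\tau$ and $k\le k_0$, the densities \eqref{blocks} are the iterates of \eqref{jko}, both on $(0,4)$ and on $(-1,4)$.
\end{lem}

\begin{proof}
We check \eqref{EL} for the step leading to $\rho_k$. On the blocks we use the construction of \cite[Section 2]{CP}: $z=(3y-y^3)/2$, with $y=(x-1)/\alpha_k$ or $y=(x-4)/\gamma_k$, and $q=z'$. Then $q$ vanishes at the free ends, and $T=\id+\tau q'$ maps each block affinely onto the previous one.

On each gap let $q=-\operatorname{dist}(\cdot,\spt\rho_k)^2/(2\tau)$, so that $T$ is nondecreasing on the whole interval. On the middle gap $\int q=-2(e_k/\lambda)^3\le-2$. On the left gap $\int q\le-g_k^3/(6\tau)\le-1$, because $g_k\ge\lambda/2$. On each gap we can therefore take $z'=\vartheta q\geq q$ with a constant $\vartheta\in(0,1]$, so that $z$ decreases from $1$ to $-1$, respectively from $0$ to $-1$.
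\end{proof}

The left gap is stable down to the width $\lambda/2$, so by \eqref{k0} it is still open when the middle gap starts to fill. We shall prove in Section \ref{sec-fail} that it then stops closing.

\section{Structure of JKO steps in symmetric situations}\label{sec-str}

In this section and the next, either $d=1$ and $\Omega=(0,R)$, or $d\ge2$, $\Omega=B_R$ and $\rho_0$ is radial and bounded. In the second case the iterates are radial by uniqueness, and we average $z$ and $q$ over rotations. Everything is then a function of $r\in(0,R)$, and we set $w(r)=r^{d-1}$.

We have $p=z'+(d-1)z/r$. Hence $z$ is locally Lipschitz on $(0,R]$ with $z(R)=0$; if $d=1$ it is Lipschitz and $z(0)=0$. As observed in \cite[Section 4]{CP}, the equality $J(\rho)=\int p\rho$ means that
\begin{equation}\label{signs}
z=-1\text{ on }\spt(D\rho)^+,\qquad z=1\text{ on }\spt(D\rho)^- .
\end{equation}
In particular $\rho$ is monotone near each point of $(0,R]$, and is constant on any interval where $|z|<1$. The map $T$ is nondecreasing. With the convention $T(0\pm)=0$ and $T(R\pm)=R$,
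\begin{equation}\label{mass}
\int_0^r\rho w=\int_0^{T(r\pm)}\sigma w .
\end{equation}
We write $\xi=T-\id=\tau q'$. The next lemma adapts an argument from the proof of the radial minimum principle in \cite{CP}, allowing for vacuum on one side.

\begin{lem}\label{lem-wall}
Let $a\in(0,R)$, and suppose that $\rho$ vanishes identically in no neighbourhood of $a$.
\begin{itemize}
\item If $z(a)=-1$, then $z'(a+)=0$, $q(a)=-\frac{d-1}a$ and $\xi(a+)\ge\frac{(d-1)\tau}{a^2}$.
\item If $z(a)=1$, then $z'(a-)=0$, $q(a)=\frac{d-1}a$ and $\xi(a-)\le-\frac{(d-1)\tau}{a^2}$.
\end{itemize}
If $\rho>0$ on both sides of $a$, the same holds for the other one-sided limits.
\end{lem}

\begin{proof}
Let $z(a)=-1$; the other case is symmetric. Near $a$, $\rho$ is nondecreasing, hence positive on the right. So $z'=q-(d-1)z/r$ on the right of $a$, and $z'\ge q-(d-1)z/r$ on the left. Since $z$ is minimal at $a$, this forces $q(a)+(d-1)/a=0$, that is $z'(a+)=0$. Then $z'$ has the right derivative $q'(a+)-(d-1)/a^2$ at $a$, and this must be nonnegative. If $\rho>0$ on the left as well, the same argument applies there.
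\end{proof}

\subsection{Cells in dimension one}

Let $d=1$. The vacuum of $\rho$ is a finite union of intervals. Let $\bar z$ be obtained from $z$ by affine interpolation on each maximal one. A \emph{cell} is a connected component $I$ of $\{|\bar z|<1\}$. If its ends are $a<b$, its \emph{type} is $(\bar z(a),\bar z(b))$. It is \emph{rising} if $\bar z(a)<\bar z(b)$ and \emph{falling} if $\bar z(a)>\bar z(b)$. The density $\rho$ is constant on each cell, and the maximal vacuum intervals are falling cells.

The \emph{image} of $I$ is $I^*=(T(a+),T(b-))$ if $\rho>0$ on $I$, and $I^*=(T(a-),T(b+))$ otherwise. Images are disjoint and are ordered like the cells. Almost everywhere outside the cells we have $\rho>0$ and $q=z'=0$, and therefore, by \eqref{mass},
\begin{equation}\label{outside}
T=\id\quad\text{and}\quad\rho=\sigma .
\end{equation}
If $\rho=c>0$ on an interval, then there $\tau z''=\xi$, and \eqref{mass} gives
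\begin{equation}\label{incr}
\int_{T(x)}^{T(x')}(\sigma-c)=-c\,\big(\xi(x')-\xi(x)\big),\qquad x<x' .
\end{equation}
Below, ``somewhere'' means on a set of positive measure.

\begin{lem}\label{lem-cell}
Let $I$ be a cell on which $\rho=c$.
\begin{enumerate}
\item[(i)] If $I$ is rising, then $\sigma>c$ somewhere in $I^*$.
\item[(ii)] If $I$ is falling, then either $\sigma<c$ somewhere in $I^*$, or $c=0$ and $\sigma=0$ on $I^*\supset I$.
\item[(iii)] If $I$ has type $(-1,-1)$, then $\sigma>c$ somewhere in $I^*$, and $\sigma<c$ somewhere further to the right in $I^*$. For type $(1,1)$ the order is reversed.
\end{enumerate}
\end{lem}

\begin{proof}
For $c=0$ use Lemma \ref{lem-wall} and \eqref{mass}. Let $c>0$. At an end of $I$ inside $\Omega$ we have $z'=0$, and at an end on $\partial\Omega$ we have $\xi=0$ by convention. If $I$ is rising, $z'>0$ at some point. Hence $\xi$ takes a nonnegative value and later a nonpositive one, not both zero, and \eqref{incr} gives (i). Part (ii) is symmetric. For type $(-1,-1)$, $\xi=\tau z''$ is successively positive, negative and positive, and we apply \eqref{incr} twice. Type $(1,1)$ is symmetric.
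\end{proof}

A \emph{run} is a component of $\{\bar z>-1\}$ on which $\bar z$ reaches $1$. On a run $\rho$ is nonincreasing, the first cell is rising and the last one is falling. If there is no run, $\rho$ is nondecreasing. By Lemma \ref{lem-cell}:
\begin{quote}
$(\ast)$ \ Each run, and each cell of type $(-1,-1)$, has a \emph{descent} of $\sigma$ in its image: $\sigma$ is larger somewhere than it is somewhere further to the right. A run containing a cell of type $(1,1)$ produces two descents, one after the other.
\end{quote}
In particular, by \eqref{outside}:
\begin{quote}
$(\ast\ast)$ \ If $\sigma$ is nondecreasing, so is $\rho$. Either $\rho$ is constant, or there are exactly two cells, of types $(0,-1)$ and $(-1,0)$, and between them $\rho=\sigma$ and $T=\id$.
\end{quote}

\begin{lem}\label{lem-growth}
Suppose that $\rho=c>0$ on an interval $I=(a,b)\neq\Omega$ of length $\ell$. Suppose that $z(a)=1$ or $a=0$, and that $z(b)=-1$ or $b=R$. Then, with $I^*=(T(a+),T(b-))$,
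\[c\ge\Big(1+\frac\tau{\ell^3}\Big)\operatorname*{ess\,inf}_{I^*}\sigma,\qquad|I^*|\ge\max\Big(\ell,\frac\tau{\ell^2}\Big).\]
\end{lem}

\begin{proof}
By symmetry assume $b<R$. Lemma \ref{lem-wall} gives $\xi(a+)\le0\le\xi(b-)$, so $|I^*|\ge\ell$. At some point of $I$ we have $z'\le-1/\ell$, while $z'(b)=0$. So there is $x\in I$ with $\xi(x)\ge\tau/\ell^2$. The interval $(T(a+),T(x))$ has length at least $x-a+\tau/\ell^2$ and carries the $\sigma$-mass $c(x-a)$.
\end{proof}

\section{Lower bounds and oscillation estimates}\label{sec-osc}

Fix a level $s>0$. For a density $f$ let $G_f(r)=\int_0^r(s-f)w$. Set $c_0=(d-1)/R^2$ and $M=\|\rho_0\|_\infty$. A \emph{peak} (or \emph{trough}) of $G_\rho$ is a local maximum (or minimum) in $(0,R)$ that is strict from the left. Define $\hat r=T(r+)$ at a peak, $\hat r=T(r-)$ at a trough, and $\hat r=r$ if $r\in\{0,R\}$. This operation preserves the order of points.

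\begin{lem}\label{lem-peak}
At a peak $\hat r\ge r+c_0\tau$, and at a trough $0\le\hat r\le r-c_0\tau$. In all cases
\[G_\sigma(\hat r)=G_\rho(r)+s\int_r^{\hat r}w .\]
\end{lem}

\begin{proof}
At a peak, $\rho(r+)\ge s$ and $\rho<s$ somewhere in every left neighbourhood. So $r\in\spt(D\rho)^+$, and Lemma \ref{lem-wall} applies. Troughs are treated in the same way. The identity is \eqref{mass}.
\end{proof}

Thus the oscillations of $G$ can only shrink along the scheme, and they do so at a definite rate if $d\geq2$.

\subsection{Instantaneous positivity}

Define
\[\Lambda_k(s)=\max_{0\le a\le b\le R}\int_a^b\Big(1-\frac{\rho_k}s\Big)w,\qquad \Lambda=\Lambda_0 .\]
This is nondecreasing in $s$, and it vanishes exactly when $\rho_k\ge s$. If $\Lambda_{k+1}(s)>0$, choose a maximizing pair in which $a$ is the leftmost minimizer of $G_{\rho_{k+1}}$ on $[0,b]$ and $b$ is the leftmost maximizer on $[a,R]$. Then $a$ is a trough or $0$, and $b$ is a peak or $R$. Lemma \ref{lem-peak} gives
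\begin{equation}\label{Lam}
\Lambda_k(s)\ge\Lambda_{k+1}(s)+\int_{\hat a}^aw+\int_b^{\hat b}w .
\end{equation}
In particular $\Lambda_k\le\Lambda$ for all $k$.

\begin{prop}\label{prop-1d}
Let $d=1$ and assume
\begin{equation}\label{L}
\int_0^1\Lambda(s)^3\,\frac{ds}s<\infty .
\end{equation}
Let $h_k=\operatorname{ess\,inf}\rho_k$. Unless $\rho_k$ is constant,
\[k\tau\le12\int_0^{4h_k}\Lambda(s)^3\,\frac{ds}s .\]
\end{prop}

\begin{proof}
Let $k\ge1$ and let $\rho_k$ be nonconstant; then so are the earlier iterates. Since $\rho_k$ is locally monotone, and constant near $0$ and $R$, it equals $h_k$ on a maximal interval $I$ of length $\ell>0$. If $h_k=0$, then $\Lambda(s)\ge\Lambda_k(s)\ge\ell$ for all $s$, contradicting \eqref{L}. So $h_k>0$, and by \eqref{signs} Lemma \ref{lem-growth} applies to $I$. It gives
\[\delta:=\tau/|I^*|^3\le1,\qquad h_k\ge(1+\delta)h_{k-1}.\]
The $\rho_{k-1}$-mass of $I^*$ is $h_k\ell\le h_k|I^*|$, so $|I^*|\le2\Lambda_{k-1}(2h_k)\le2\Lambda(2h_k)$. Therefore
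\[8\int_{h_{k-1}}^{h_k}\Lambda(4s)^3\frac{ds}s\ge8\int_{h_k/(1+\delta)}^{h_k}\Lambda(2h_k)^3\frac{ds}s\ge|I^*|^3\log(1+\delta)\ge\tau\log2 .\]
Summing over $k$ concludes the proof.
\end{proof}

\begin{prop}\label{prop-radpos}
Let $d\ge2$, $\tau\le1$ and $s|\Omega|\le1/2$. There is $\kappa=\kappa(d,R,M)>0$ such that $\rho_k\ge s$ whenever $\kappa k\tau\ge(d\Lambda(s))^{1/d}$. If $\rho_0$ has full support, then $\Lambda(s)\to0$ as $s\to0$.
\end{prop}

\begin{proof}
Let $x=(d\Lambda_{k+1}(s))^{1/d}>0$, and let $a,b$ be as in \eqref{Lam}, so that $x\le b$. If $b<R$, then
\[d\Lambda_k(s)\ge x^d+(b+c_0\tau)^d-b^d\ge(x+c_0\tau)^d .\]
If $b=R$, the mass of $\rho_{k+1}$ outside $B_a$ is less than $s|\Omega|\le1/2$. Hence $a\ge a_0:=(2M|B_1|)^{-1/d}$, and
\[d\Lambda_k(s)\ge x^d+c_0\tau a_0^{d-1}\ge(x+\kappa\tau)^d\]
for a suitable $\kappa\le c_0$. So $(d\Lambda_k)^{1/d}$ drops by at least $\kappa\tau$ at each step after which it is still positive.

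If $\Lambda(s)\not\to0$, a limit of maximizing intervals is an annulus or a ball that carries no mass.
\end{proof}

\subsection{Counting oscillations in the radial case}

The next estimate is in the spirit of the lap number for scalar parabolic equations \cite{Matano}. For $j\ge2$, let $\pi_j(f)$ be the largest $\pi\geq0$ for which there are points $0\le r_0\le\dots\le r_j\le R$ such that the $j$ increments $G_f(r_i)-G_f(r_{i-1})$ alternate in sign and have modulus at least $\pi$. Set $x_j(f)=(d\,\pi_j(f)/M)^{1/d}$.

\begin{prop}\label{prop-zig}
Let $d\ge2$ and $0<s\le M$, and set $\kappa_s=sc_0/(d\,2^{d-1}M)$. Then
\begin{equation}\label{zig}
x_j(\rho_{k+1})\le\big(x_j(\rho_k)-\kappa_s\tau\big)_+\quad\text{for all }j\ge2 .
\end{equation}
Moreover, for a.e.\ $s>0$,
\begin{equation}\label{per}
\int_0^\infty\Per(\{\rho^\tau(t)>s\};\Omega)\,dt\le d\,|\Omega|/c_0 .
\end{equation}
\end{prop}

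\begin{proof}
Let $x=x_j(\rho)>0$ and take optimal points. For $i=0,\dots,j$ in turn, replace $r_i$ by the leftmost maximizer or minimizer (as appropriate) of $G_\rho$ on $[r_{i-1},r_{i+1}]$, where $r_{-1}=0$ and $r_{j+1}=R$. The points remain optimal. Now $r_1,\dots,r_{j-1}$ are peaks and troughs, and each of $r_0,r_j$ is a peak, a trough or an end of $[0,R]$. Since $|s-\rho|\le M$, we have $r_1\ge x$.

Pass to the points $\hat r_i$ and the function $G_\sigma$. Every increment has an end among $r_1,\dots,r_{j-1}$. By Lemma \ref{lem-peak} its modulus therefore grows by at least $\frac sd\,c_0\tau\max(x,c_0\tau)^{d-1}$. Hence
\[x_j(\sigma)^d\ge x^d+\frac sM\,c_0\tau\max(x,c_0\tau)^{d-1}\ge(x+\kappa_s\tau)^d,\]
which proves \eqref{zig}.

For a.e.\ $s$ the set $\{\rho=s\}$ is null. Then $\{\rho<s\}$ is a union of intervals $(a,b)$, locally finite in $(0,R]$, whose ends in $(0,R)$ are troughs and peaks. The intervals $(\hat a,\hat b)$ are disjoint, so Lemma \ref{lem-peak} yields
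\[\int_\Omega\Big(1-\frac\sigma s\Big)_+\ge\int_\Omega\Big(1-\frac\rho s\Big)_++\frac{c_0\tau}d\,\Per(\{\rho>s\};\Omega).\]
Summing over the steps gives \eqref{per}.
\end{proof}

\section{Convergence of the TV-JKO scheme without a lower bound}\label{sec-conv}

Both notions of solution concern curves $\rho\in L^\infty(0,\tf;\BV)\cap C([0,\tf];L^1)$ of densities. Both involve a velocity $v$ with $\iint\rho|v|^2<\infty$ such that
\begin{equation}\label{cont}
\int_0^{\tf}\!\!\int_\Omega\rho\,(\partial_tu+v\cdot\nabla u)=-\int_\Omega\rho_0\,u(0,\cdot)\quad\text{for all }u\in C_c^\infty([0,\tf)\times\R^d).
\end{equation}

\begin{defi}
We call $\rho$ a \emph{weak solution} if it is bounded and \eqref{cont} holds with $v=-\nabla\dive z$, where $\dive z(t)\in\partial J(\rho(t))$ for a.e.\ $t$ and $\dive z\in L^2(t_0,\tf;H^1(\Omega))$ for every $t_0>0$.
\end{defi}

This is the definition of \cite{CP}, except that only the weighted integrability of $v$ is required up to $t=0$. The second notion follows the distributional formulations of \cite{LuSt,Otto,CL}. We write $n=D\rho/|D\rho|$.

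\begin{defi}
We call $\rho$ a \emph{BV solution} if \eqref{cont} holds and there are $z$ and $p$, with $|z|\le1$ and $\iint\rho|p|<\infty$, such that for a.e.\ $t$
\begin{align}
\int_\Omega\psi\,|D(\rho-s)_+|&=\int_\Omega(\rho-s)_+(\psi p+z\cdot\nabla\psi),\label{BV2}\\
\int_\Omega\rho\,v\cdot\zeta&=\int_\Omega\rho\,p\dive\zeta-\int_\Omega(\dive\zeta-n\cdot D\zeta\,n)\,|D\rho|.\label{BV3}
\end{align}
Here $s\ge0$ and $\psi\in C^1(\R^d)$ are arbitrary, and $\zeta$ is any $C^1$ vector field with $\zeta\cdot\nu=0$ a.e.\ on $\partial\Omega$.
\end{defi}

For smooth positive $\rho$, \eqref{BV2} says that $p=\dive z\in\partial J(\rho)$, and then \eqref{BV3} says that $v=-\nabla p$.

\begin{lem}\label{lem-id}
Each step of the scheme satisfies \eqref{BV2}, even for Lipschitz $\psi$, and satisfies \eqref{BV3} with $v=-\nabla q$. Every weak solution is a BV solution.
\end{lem}

\begin{proof}
Let $f=(\rho-s)_+$. We have $J(\rho)=J(f)+J(\rho-f)$, and $J(u)\ge\int pu$ for every $u$. Hence $J(f)=\int pf$. For Lipschitz $0\le\psi\le1$, strict approximation of $f$ gives $\int f\dive(\psi z)\le\int\psi|Df|$, and likewise with $1-\psi$ in place of $\psi$. The sum of these two inequalities is an equality, so both are. This proves \eqref{BV2}.

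The flow $X_\eps$ of $\zeta$ preserves $\Omega$. By \eqref{EL}, $J(\rho\circ X_{-\eps})\ge\int q\,\rho\circ X_{-\eps}$, with equality at $\eps=0$. Differentiating at $\eps=0$ gives \eqref{BV3}.

Both arguments apply to a weak solution, with $q=p=\dive z$. Finally, let $\psi$ be the truncation of $q$ to $[-1,1]$. Then $\int\rho\dive(\psi z)\le J(\rho)$, so in both situations
\begin{equation}\label{L1p}
\int_\Omega\rho|q|\le\int_\Omega\rho+J(\rho)+\int_\Omega\rho|\nabla q| .
\end{equation}
This shows that $\iint\rho|p|<\infty$ for a weak solution.
\end{proof}

\subsection{A criterion}

\begin{thm}\label{thm-crit}
Let $\Omega$ be a bounded connected Lipschitz domain, let $\rho_0\in\BV(\Omega)$, and let $\rho=\lim\rho^{\tau_n}$ be a limit point. If
\begin{equation}\label{econv}
\int_0^{\tf}J(\rho^{\tau_n}(t))\,dt\to\int_0^{\tf}J(\rho(t))\,dt,
\end{equation}
then $\rho$ is a BV solution.
\end{thm}

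\begin{proof}
We index by $n$ and pass to subsequences freely. We may assume that $z^n\to z$ weakly-$*$. By \eqref{energy}, $\rho^n\nabla q^n\to-\rho v$ weakly in $L^1$ for some $v$ with $\iint\rho|v|^2<\infty$. Equation \eqref{cont} follows from the usual Taylor expansion, whose remainder is $O(\tau_n)$; see \cite{JKO} or \cite[Section 5]{CP}.

We claim that $\rho^nq^n$ is equi-integrable. It is bounded in $L^1$ by \eqref{L1p}. Take any sequence $N_n\to\infty$ and put $\vartheta^n=\min\{1,(|q^n|/N_n-1)_+\}$. Then $\iint\rho^n\vartheta^n$ and $\iint\rho^n|\nabla\vartheta^n|$ tend to $0$. Thus $\rho^n(1-\vartheta^n)\to\rho$ in $L^1$, and by lower semicontinuity
\[\int_0^{\tf}J(\rho)\le\liminf_n\int_0^{\tf}J(\rho^n(1-\vartheta^n))\le\liminf_n\iint(1-\vartheta^n)|D\rho^n| .\]
Together with \eqref{econv}, this gives $\iint\vartheta^n|D\rho^n|\to0$. Using \eqref{BV2} with $s=0$ and $\psi=\vartheta^n\operatorname{sign}q^n$, we get
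\[\iint_{\{|q^n|>2N_n\}}\rho^n|q^n|\le\iint\vartheta^n|D\rho^n|+\iint\rho^n|\nabla\vartheta^n|\to0 .\]
Since $N_n$ is arbitrary and $\rho^n$ converges in $L^1$, the claim follows. The same bound shows that the weak limit of $\rho^np^n=\rho^nq^n$ vanishes on $\{\rho=0\}$, so it has the form $\rho p$. Multiplying by $(1-s/\rho^n)_+$, which is bounded and converges a.e., we find that $(\rho^n-s)_+p^n\to(\rho-s)_+p$ weakly in $L^1$.

Finally $J(\rho)=J((\rho-s)_+)+J(\min(\rho,s))$, and both terms are lower semicontinuous. So \eqref{econv} implies that the measures $D(\rho^n-s)_+\,dt$ converge strictly on $(0,\tf)\times\Omega$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, we can pass to the limit in \eqref{BV2} and \eqref{BV3}, integrated against a function of time. Taking countable dense sets of $s$, $\psi$ and $\zeta$ gives the identities for a.e.\ $t$.
\end{proof}

The next lemma is the convergence proof of \cite{CP}, localized in time.

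\begin{lem}\label{lem-CP}
Let $\Omega$ be convex and $\rho_0\in\BV\cap L^\infty$. Assume that for every $t_0>0$ there is $\alpha>0$ such that $\rho^\tau(t)\ge\alpha$ for all $t\ge t_0$ and all small $\tau$. Then every limit point is a weak solution and satisfies \eqref{econv}.
\end{lem}

\begin{proof}
For $t\ge t_0$ we have $p^\tau=q^\tau$, and this function has zero mean. By \eqref{energy} it is bounded in $L^2(t_0,\tf;H^1)$. A diagonal subsequence has weak limits $z$ and $p=\dive z$, and \eqref{cont} holds with $v=-\nabla p$. The iterates are bounded, so they converge in $L^2$, and
\[\int_{t_0}^{\tf}J(\rho)\le\lim_n\int_{t_0}^{\tf}J(\rho^n)=\lim_n\int_{t_0}^{\tf}\!\!\int_\Omega p^n\rho^n=\int_{t_0}^{\tf}\!\!\int_\Omega p\rho\le\int_{t_0}^{\tf}J(\rho).\]
Hence $p(t)\in\partial J(\rho(t))$ for a.e.\ $t$. Letting $t_0\to0$ and using \eqref{energy} gives \eqref{econv}.
\end{proof}

\subsection{Radial data}

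\begin{thm}\label{thm-rad}
Let $d\ge2$, let $\Omega$ be a ball, and let $\rho_0\in\BV\cap L^\infty$ be any radial probability density. Then every limit point satisfies \eqref{econv} and is a BV solution. If $\rho_0$ has full support, every limit point is a weak solution.
\end{thm}

\begin{proof}
The last claim follows from Proposition \ref{prop-radpos} and Lemma \ref{lem-CP}. By Theorem \ref{thm-crit}, it remains to prove \eqref{econv}.

Fix $s\in(0,M]$. The quantities $x_j$ are continuous on $L^1$, so $x_j(\rho^n(t))\to x_j(\rho(t))$. Let $t_j$ be the first time at which $x_j(\rho(t))=0$. For $t<t_j$ we have $x_j(\rho^n(t))>0$ for large $n$. For $t>t_j$, \eqref{zig} gives $x_j(\rho^n(t))=0$ for large $n$. Moreover $G_{\rho_0}$ has variation at most $MR^d/d$, so $x_j(\rho_0)\le Rj^{-1/d}$. By \eqref{zig} again,
\begin{equation}\label{count}
x_j(\rho^n(t))=0\quad\text{for all $n$ and all }j\ge(R/\kappa_st)^d .
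\end{equation}

If $|\{f=s\}|=0$, the number of spheres in $\Omega$ that bound $\{f>s\}$ is the number of $j\ge2$ with $x_j(f)>0$. So for a.e.\ $s$, a.e.\ $t$ and large $n$, the sets $\{\rho^n(t)>s\}$ and $\{\rho(t)>s\}$ are bounded by the same finite number of spheres. These sets converge in $L^1$, so each limit radius is approached by one of the discrete radii. Therefore
\[\Per(\{\rho^n(t)>s\};\Omega)\to\Per(\{\rho(t)>s\};\Omega).\]
By \eqref{count} these perimeters are uniformly bounded for $s\ge s_0$ and $t\ge t_0$. By \eqref{per} and \eqref{energy}, their integral over the remaining values of $(s,t)$ is at most $C(s_0+t_0)$. The coarea formula gives \eqref{econv}.
\end{proof}

\subsection{Dimension one}

\begin{thm}\label{thm-1d}
Let $\Omega=(0,R)$, let $\rho_0\in\BV$, and set $\mu(s)=|\{\rho_0<s\}|$.
\begin{enumerate}
\item[(i)] If \eqref{L} holds, every limit point is a weak solution. This is the case if $\int_0^1\mu(s)^3\,ds/s<\infty$, and in particular if $|\log\rho_0|^{1/3}\in L^1$.
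\item[(ii)] If $\rho_0$ is monotone and a.e.\ positive, and $\int_0^1\mu(s)^3\,ds/s=\infty$, then no limit point is a weak solution.
\end{enumerate}
\end{thm}

Thus, among a.e.\ positive data, (i) gives the best condition that depends only on the distribution function of $\rho_0$. The density $\rho_0=ce^{-1/x^3}$ satisfies (ii), and $|\log\rho_0|^\beta\in L^1$ for every $\beta<1/3$.

\begin{proof}
(i) Combine Proposition \ref{prop-1d} with Lemma \ref{lem-CP}, and note that $\Lambda\le\mu$. Suppose $|\log\rho_0|^{1/3}\in L^1$ and let $m(u)=\mu(e^{-u})$. Then $m(u)\le Cu^{-1/3}$ and $\int_0^\infty m(u)u^{-2/3}du<\infty$, so $\int_0^\infty m^3<\infty$.

(ii) Let $\rho_0$ be nondecreasing; then $\rho_0(0+)=0$. Choose $x_0$ such that $\rho_0$ is constant neither on $(0,x_0)$ nor on $(x_0,R)$. By \eqref{holder}, the same is true of $\rho_k$ for $k\tau\le t_0$, if $t_0$ is small. We only consider such $k$.

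We apply $(\ast\ast)$ and Lemma \ref{lem-cell}(ii) inductively. The left cell of $\rho_k$ is an interval $(0,r_k)$ with $r_{k-1}<r_k<x_0$, where $r_0=0$. On it, $\rho_k$ equals the mean $h_k>0$ of $\rho_0$ over $(0,r_k)$. On $(r_k,x_0)$ we have $\rho_k=\rho_0$.

Consider the step from $k\geq1$ to $k+1$, and let $r=r_{k+1}$. Since $z(0)=0$, $z(r)=-1$ and $z'(r)=0$, we have $\int_0^rx\,\xi(x)\,dx=\tau$. On $(0,r)$ the function $\xi$ is concave, because $\rho_k$ is nondecreasing. It vanishes at both ends, and at the point $r_kh_k/h_{k+1}$ it equals $r_k(1-h_k/h_{k+1})$. Bounding $\xi$ from below by a triangle gives
\[r_k^3\,(1-h_k/h_{k+1})\le6\tau .\]
If $r_k^3\ge12\tau$, it follows that $h_{k+1}\le2h_k$ and $r_k^3\log(h_{k+1}/h_k)\le12\tau$. Since $\mu(s)\le r_k$ for $s\le h_k$, we obtain
\begin{equation}\label{slow}
\int_{h_k/2}^{h_{k+1}/2}\mu(s)^3\,\frac{ds}s\le12\tau .
\end{equation}

Let $j$ be the first index with $r_j^3\ge12\tau$, if there is one. Then $r_{j-1}\to0$ as $\tau\to0$. By \eqref{holder}, $\rho_j\to\rho_0$ in $L^1(0,x_0)$, and since $\rho_j\ge h_j$ this forces $h_j\to0$. Sum \eqref{slow} from $j$ onwards. The total is at most $12t_0$ while $\int_0^1\mu^3\,ds/s$ diverges, so $\max_kh_k\to0$, and hence $\max_kr_k\to0$. The last conclusion is trivial if $j$ does not exist.

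Every limit point therefore satisfies $\rho(t)=\rho_0$ on $(0,x_0)$ for $t\le t_0$. For a weak solution, $z(t)$ would be continuous, with $z(t,0)=0$ and $z(t)=-1$ on $\spt D\rho_0\cap(0,x_0)$. This is impossible, because this set accumulates at $0$.
\end{proof}

\section{Failure of convergence}\label{sec-fail}

In Theorem \ref{thm-1d}(ii), the obstruction is a lack of regularity at a point where the density vanishes. For the example of Section \ref{sec-blocks} the limit becomes bounded away from zero and then moves in the wrong way.

\begin{thm}\label{thm-fail}
Let $d\ge1$ and $\Omega=(0,4)\times(0,1)^{d-1}$. Let $\rho_0$ be the function of $x_1$ given by \eqref{blocks} with $k=0$. There is $\tf>t_*$ such that every limit point satisfies
\begin{equation}\label{limit}
\rho(t)=\chi_{\{x_1<r(t)\}}+\frac{6-r(t)}{4-r(t)}\,\chi_{\{x_1>r(t)\}},\qquad t_*\le t\le\tf,
\end{equation}
for some nonincreasing function $r$ with values in $[1,2]$. No limit point is a BV solution, and so none is a weak solution.
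\end{thm}

Averaging over $x_2,\dots,x_d$ increases neither term in \eqref{jko}. So the iterates depend on $x_1$ only and solve the one-dimensional scheme. We first run that scheme on $(-1,4)$, where the left gap is large, and return to $(0,4)$ at the end. By \eqref{holder} and Lemma \ref{lem-blocks}, we can fix $\tf>t_*$ such that, for small $\tau$,
\begin{equation}\label{close}
\|\rho_k-\rho_*\|_{L^1}\le\tfrac1{100}\qquad\text{whenever }k_0\tau\le k\tau\le\tf+\tau .
\end{equation}
All densities below satisfy this bound and have mass $6$, and $\tau$ is small.

\subsection{One step during the collision}

Let $\NN$ be the class of densities
\[\sigma=h\chi_{(g,a)}+\eta\chi_{(a,b)}+H\chi_{(b,4)},\qquad0\le g<a<b<4,\quad0\le\eta<h\le\tfrac{11}{10}.\]
By \eqref{close}, $g$, $|b-2|$ and $|H-2|$ are at most $1/50$. We call $A=(g,a)$ the \emph{block} and $(a,b)$ the \emph{hole}, and we set $\ell=b-a$ and $\eps=h-\eta$. We say that $\sigma$ is \emph{thin} if $\ell\le1/4$. In that case $|A|\ge3/2$ and $h\ge9/10$. Tildes refer to the next iterate $\rho$, and $\wt g=\min\spt\rho$.

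\begin{lem}\label{lem-vac}
If $\sigma=0$ on $(-1,0)$, then $\wt g>-1$.
\end{lem}

\begin{proof}
Otherwise $\rho>0$ on the first cell $(-1,r)$. Then $T\ge0$ on $(-1,4)$, so $q'\ge1/(4\tau)$ on $(-1,-\frac14)$. If $r\ge-\frac12$, then $z''\ge1/(4\tau)$ on $(-1,-\frac12)$. If $r<-\frac12$, then $q(r)=0$, and $z'\ge q\ge(x+\frac12)/(4\tau)$ on $(-\frac12,-\frac14)$. Both contradict $|z|\le1$.
\end{proof}

\begin{lem}\label{lem-alt}
Let $\sigma\in\NN$. Then $\wt g\le g$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\rho=\wt h\chi_{(\wt g,\wt a)}+\wt\eta\chi_{(\wt a,\wt b)}+\wt H\chi_{(\wt b,4)}$, with $\eta\le\wt\eta\le\wt h<h$ and $\wt H<H$. The three intervals are cells of types $(-1,1)$, $(1,-1)$ and $(-1,0)$, and the image of the second meets the hole of $\sigma$. Also $\wt\eta\ge\eta(1+\tau/\wt\ell^3)$.
\item[(b)] $\rho$ is nondecreasing. If $\wt g<g$, a cell of type $(-1,-1)$ starts at $\wt g$; its image contains $A$, and its value $\wt h$ lies in $(\eta,h)$.
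\end{enumerate}
In both cases, if $\wt g<g$ then
\begin{equation}\label{disp}
g-\wt g\le5\,(h-\wt h)/h .
\end{equation}
\end{lem}

\begin{proof}
By Lemmas \ref{lem-vac} and \ref{lem-wall}, $g-\wt g=\xi(\wt g+)\ge0$. Every descent of $\sigma$ goes from the block to the hole, so two descents cannot follow one another. By $(\ast)$, the total number of runs and of cells of type $(-1,-1)$ is at most one, and there is no cell of type $(1,1)$.

Suppose there is a run. It has exactly two cells, with values $\wt h\ge\wt\eta$. By Lemma \ref{lem-cell} their images meet the block and the hole respectively, $\wt h<h$, and either $\wt\eta>\eta$ or $\wt\eta=\eta=0$. The run does not reach $x=4$, since otherwise $\rho<h$ everywhere, contrary to \eqref{close}. So there are four cells, and the last one has type $(-1,0)$ and value $\wt H<H$.

We check that the cells fill the interval, using \eqref{outside}. Between the first two cells we would have $\rho=\sigma=h$, whereas $\rho\le\wt h$ there. Between the second and the third, $\rho\in[\wt\eta,\wt h]$, and this range contains no positive value of $\sigma$. Between the last two, $\sigma\in\{\eta,H\}$, whereas $\rho>0$ and $\rho\in[\wt\eta,\wt H]$. So these sets are null. With Lemma \ref{lem-growth}, this gives (a).

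If there is no run, $\rho$ is nondecreasing. If also $\wt g<g$, then $z''(\wt g+)>0$, so a cell starts at $\wt g$. By \eqref{close} it does not reach $x=4$. Thus it has type $(-1,-1)$, and Lemma \ref{lem-cell}(iii) gives (b).

To prove \eqref{disp}, let $P$ be the part of the cell starting at $\wt g$ that is mapped into $A$. On $P$, $\xi$ is affine with slope $\wt h/h-1<0$. On the part mapped into the hole it is nondecreasing. In case (b) there may be a last part, mapped into $(b,4)$, on which $\xi$ decreases to a nonnegative value. Since $z'$ vanishes at both ends of the cell, $\xi$ is negative somewhere in it. So its minimum over the cell is negative and is reached at the right end of $P$. As $|P|\le5$, \eqref{disp} follows.
\end{proof}

We now introduce two measures of the hole. The first is $y(\sigma)=(\frac12-\eta)\ell$. For the second, let $X:(0,6)\to\R$ be the quantile function of $\sigma$, and let
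\[X_-(m)=g+\frac mh,\qquad X_+(m)=4-\frac{6-m}H\]
be the affine extensions of its first and last pieces. Define
\[Q(\sigma)=\int_0^6\big(X-\min(X_-,X_+)\big)\,dm=\int x\,\sigma(x)\,dx-\int_0^6\min(X_-,X_+)\,dm .\]
The first integrand vanishes on the masses of the block. Over the masses of the hole, an interval of length $\eta\ell$, it grows linearly from $0$ to $\eps\ell/h$. (If $\eta=0$, it jumps to $\ell$.) It then decreases to $0$ with slope $1/H-1/h\le-1/3$. Hence
\begin{equation}\label{Q}
\eta\,\eps\,\ell^2/3\le Q(\sigma)\le C\ell^2 .
\end{equation}

\begin{lem}\label{lem-thin}
Let $\sigma\in\NN$ be thin. Then $g-\wt g\le C\tau$. In case (a), moreover,
\begin{gather}
\wt\ell\ge(1-C\tau^{2/3})\lambda,\qquad|Q(\rho)-Q(\sigma)|\le C\tau,\label{minw}\\
y(\rho)\le y(\sigma)-\tau/20\quad\text{if }\eta\le1/2.\label{ydec}
\end{gather}
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
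We shall use that a cubic polynomial bounded by $1$ on an interval of length bounded from below has bounded derivatives there.

In case (b) with $\wt g=g$ there is nothing to prove. Otherwise let $P$ be as in the previous proof; $z$ is a cubic on $P$. We claim that $|P|$ is bounded from below. If the image of $P$ is all of $A$, then $|P|\ge|A|$. If not, we are in case (a) with $P=(\wt g,\wt a)$. The rest of $A$ is then the image of an initial part $P'$ of $(\wt a,\wt b)$, and $|P|+|P'|\ge|A|\geq1$. Suppose $|P|<1/2$. Then $z$ is a cubic on $P'$ and $|P'|\ge1/2$, so $|z''(\wt a+)|\le C$. The map $T$ is continuous at $\wt a$, hence so is $z''$. On $P$, $z$ goes from $-1$ to $1$ with zero slope at both ends, so $|z''(\wt a-)|=12/|P|^2$. This proves the claim. Since $\xi=\tau z''$ has slope $\wt h/h-1$ on $P$, we conclude that
\[g-\wt g\le C\tau,\qquad h-\wt h\le C\tau,\qquad\text{and, in case (a),}\quad-C\tau\le\xi(\wt a-)\le0 .\]

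From now on assume (a). Let $(x_1,4)$ be the part of $(\wt b,4)$ that is mapped into $(b,4)$. The remaining part is mapped into the hole, so its length is at most $\eta\ell/\wt H\le1/4$. Thus $4-x_1\ge1$ by \eqref{close}. The function $\xi$ is nondecreasing on $(\wt b,x_1)$, and affine and decreasing on $(x_1,4)$, where $z$ is a cubic. With $m_1=\xi(x_1+)$ we get
\[0\le\xi(\wt b+)\le m_1\le C\tau,\qquad H-\wt H\le C\tau,\qquad|q(4)|\le C .\]

\emph{Proof of \eqref{minw}.} The function $q$ vanishes at $\wt a$ and $\wt b$, satisfies $q''\ge-1/\tau$, and has $q'(\wt a-)\ge-C$ and $q'(\wt b+)\le C$. On $(\wt a,\wt b)$ we therefore have $q\ge-C\delta-\delta^2/(2\tau)$, where $\delta$ is the distance to the nearest end. Hence
\[-2=\int_{\wt a}^{\wt b}p\ge\int_{\wt a}^{\wt b}q\ge-C\wt\ell^2-\frac{\wt\ell^3}{24\tau},\]
which gives the first inequality. Next, $X_-$ and $X_+$ change by $O(\tau)$ in one step. Since $q$ vanishes at $\wt g$, $\wt a$ and $\wt b$,
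\[\int x(\sigma-\rho)=\tau\int q'\rho=\tau\wt Hq(4)=O(\tau).\]
This gives the second inequality.

\emph{Proof of \eqref{ydec}.} We have $1=z(4)-z(\wt b)=\int_{\wt b}^4(4-x)z''\le9m_1/(2\tau)$, so $m_1\ge\tau/5$. Mass conservation on $(\wt b,x_1)$ gives $\wt H(x_1-\wt b)\le\eta(x_1-\wt b+m_1)$. As $\eta\le1/2$, it follows that $(\wt H-\frac12)(x_1-\wt b)\le m_1/4$. On $(g,4)$ we have $\sigma\ge1/2$ outside the hole. So, by \eqref{mass},
\[y(\sigma)\ge\int_{T(\wt a-)}^{T(x_1+)}\big(\tfrac12-\sigma\big)\ge y(\rho)+\frac{m_1}2-\big(\wt H-\tfrac12\big)(x_1-\wt b)\ge y(\rho)+\frac{m_1}4 .\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-fail}}

We have $\rho_{k_0}\in\NN$ with $\eta_{k_0}=0$. By Lemma \ref{lem-alt}, as long as $g_k\ge0$, the iterates remain in $\NN$ until they become nondecreasing. Steps 1--3 show that this happens after a time $o(1)$, and that meanwhile $g_k$ decreases by at most $\lambda/10+o(\lambda)$. By \eqref{k0} and induction on $k$, the condition $g_k\ge0$ and the time restriction in \eqref{close} then hold throughout these steps.

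\smallskip
\emph{Step 1: the hole starts to fill.} Fix $\theta\in(0,1/4)$. Let $k_1$ be the first $k>k_0$ such that $\rho_k\notin\NN$ or $\eta_k>\theta$. For $k_0\le k<k_1$, induction and \eqref{ydec} give $\ell_k\le4y(\rho_k)\le2e_{k_0}$, so $\rho_k$ is thin. For $k_0<k<k_1$, \eqref{minw}, \eqref{ydec} and \eqref{k0} give
\[(\tfrac12-\theta)(1-C\tau^{2/3})\lambda\le y(\rho_k)\le\tfrac12\lambda+O(\tau)-(k-k_0)\tau/20 .\]
Thus $(k_1-k_0)\tau\le20\,\theta\lambda+o(\lambda)$. By Lemma \ref{lem-thin}, $g_{k_0}-g_{k_1}\le C\theta\lambda+o(\lambda)$. We now fix $\theta$ such that $C\theta\le1/10$, and let constants depend on it from here on. If $\rho_{k_1}\notin\NN$, Steps 2 and 3 are void.

\smallskip
\emph{Step 2: the hole becomes shallow.} Let $k_2$ be the first $k\ge k_1$ such that $\rho_k\notin\NN$ or $\eps_k\le\tau^{1/2}$. By \eqref{Q}, $Q(\rho_{k_1-1})\le C\tau^{2/3}$. Consider $k_1\le k<k_2$ with $k\le k_1+\tau^{-1/3}$. By induction, \eqref{minw} gives $Q(\rho_k)\le C\tau^{2/3}$. Since $\eta_k>\theta$, \eqref{Q} then gives
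\[\ell_k^2\le C\tau^{2/3}/\eps_k\le C\tau^{1/6},\]
so $\rho_k$ is thin and the induction continues. If also $k>k_1$, Lemma \ref{lem-alt}(a) yields
\[\eps_{k-1}-\eps_k\ge\eta_k-\eta_{k-1}\ge\theta\tau/\ell_k^3\ge c\,\eps_k^{3/2}.\]
So $\eps_k^{-1/2}$ increases by at least a fixed amount at each step, while it stays below $\tau^{-1/4}$. Hence $k_2-k_1\le C\tau^{-1/4}$, which is within the range considered. By Lemma \ref{lem-thin}, $g_{k_1}-g_{k_2}\le C\tau^{3/4}=o(\lambda)$.

\smallskip
\emph{Step 3: the hole disappears.} Let $k_3$ be the first $k\ge k_2$ with $\rho_k\notin\NN$, and suppose $k_3>k_2$. At each step $h$ decreases and $\eta$ increases by at least $\theta\tau/125$. Since $\eps_{k_2}\le\tau^{1/2}$, we get $k_3-k_2\le C\tau^{-1/2}$. The values $\wt h$ in \eqref{disp} never fall below $\eta_{k_2}>\theta$. Summing \eqref{disp} gives $g_{k_2}-g_{k_3}\le5\eps_{k_2}/\theta=o(\lambda)$.

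In all cases, then, $\rho_{k_3}$ is nondecreasing, $(k_3-k_0)\tau\to0$, and
\begin{equation}\label{gap}
g_{k_3}\ge\tfrac7{10}\lambda-o(\lambda)>\tfrac12\lambda=(6\tau)^{1/3}.
\end{equation}

\smallskip
\emph{Step 4: the gap persists.} For $k\ge k_3$ we use $(\ast\ast)$ and Lemma \ref{lem-vac}. The left cell is vacuum, and by \eqref{close} the right cell is contained in $(1,4)$. So each step just replaces the density by its mean on an interval $(r,4)$ with $r\ge1$. It follows that $g_k=g_{k_3}$, and that $\rho_k$ equals $\rho_{k_3}$ on $(-1,r_k)$ and is constant on $(r_k,4)$, where $r_k\ge1$ is nonincreasing.

We now return to the interval $(0,4)$. By \eqref{gap}, $g_k^3\ge6\tau$ at every step. Moreover $z(g_k)=-1$, $q(g_k)=0$ and $T(g_k+)\ge g_k$. So we can redefine $q$ and $z$ on $(0,g_k)$ exactly as in Lemma \ref{lem-blocks}, and then \eqref{EL} holds on $(0,4)$. The $\rho_k$ are therefore the iterates on $(0,4)$ as well. Since $\rho_{k_3}\to\rho_*$ in $L^1$ by \eqref{holder}, every limit point has the form \eqref{limit}.

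\smallskip
\emph{Step 5: the limit is not a solution.} Suppose that $\rho$ is a BV solution. Using test functions of $x_1$ only, and averaging $z_1$, $p$ and $v_1$ over the other variables, we may assume $d=1$. Let $F(t,x)=\int_0^x\rho(t)$. By \eqref{cont}, $\rho v=-\partial_tF$. For $t>t_*$ and $x<r(t)$ we have $F=x$. As $r$ is monotone, it follows that $v=0$ a.e.\ in this region.

Fix a generic $t\in(t_*,\tf)$. Write $r=r(t)$, and let $H$ be the value of $\rho(t)$ on $(r,4)$. The identities \eqref{BV2} for $s=0$ and $s=1$ give
\[z'=p\ \text{ on }(0,4),\qquad z(0)=0,\qquad z(r)=-1 .\]
The identity \eqref{BV3} reads $(\rho p)'=-\rho v$. So $\rho p$ is continuous, and $p$ is constant on $(0,r)$. This constant must be $-1/r$, and then $z'(r+)=-1/(rH)<0$. Hence $z<-1$ just to the right of $r$, a contradiction. \qed

\begin{rem}
After time $t_*$ the iterates have a jump of size close to $1$ at $x_1=g_k$, and this jump is lost in the limit. So \eqref{econv} fails, in agreement with Theorem \ref{thm-crit}. The equation itself does have a BV solution with this initial datum. Indeed, the explicit limit on $[0,t_*]$ is one by Theorem \ref{thm-crit}, and it can be continued from $\rho_*$ by Theorem \ref{thm-1d}. The scheme misses this solution along every sequence of time steps. In the radial case the curvature term in Lemma \ref{lem-wall} keeps every gap closing, and this is what excludes the phenomenon.
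\end{rem}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BFS} M. Burger, M. Franek, C.-B. Sch\"onlieb, Regularized regression and density estimation based on optimal transport, \emph{Appl. Math. Res. Express} (2012), no.~2, 209--253.
\bibitem{CP} G. Carlier, C. Poon, On the total variation Wasserstein gradient flow and the TV-JKO scheme, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019); arXiv:1703.00243.
\bibitem{CDM} A. Chambolle, V. Duval, J. M. Machado, The total variation-Wasserstein problem: a new derivation of the Euler-Lagrange equations, arXiv:2308.10753.
\bibitem{CL} A. Chambolle, T. Laux, Mullins-Sekerka as the Wasserstein flow of the perimeter, \emph{Proc. Amer. Math. Soc.} 149 (2021), 2943--2956.
\bibitem{DL} G. De Philippis, T. Laux, Implicit time discretization for the mean curvature flow of mean convex sets, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 21 (2020), 911--930.
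\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker-Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.
\bibitem{LS} K. Lin, F. Santambrogio, Existence of a solution of the TV Wasserstein gradient flow, arXiv:2601.22847.
\bibitem{LuSt} S. Luckhaus, T. Sturzenhecker, Implicit time discretization for the mean curvature flow equation, \emph{Calc. Var. Partial Differential Equations} 3 (1995), 253--271.
\bibitem{Matano} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 401--441.
\bibitem{Otto} F. Otto, Dynamics of labyrinthine pattern formation in magnetic fluids: a mean-field theory, \emph{Arch. Rational Mech. Anal.} 141 (1998), 63--103.
\bibitem{ROF} L. Rudin, S. Osher, E. Fatemi, Nonlinear total variation based noise removal algorithms, \emph{Physica D} 60 (1992), 259--268.
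\end{thebibliography}

\end{document}
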